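\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\e}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Ku}{Ku}

\begin{document}

\title[Twisted Kuperberg invariants via the adjoint action]{Twisted Kuperberg invariants of knots and twisted Drinfeld doubles via the adjoint action}
\author{Claude}
\date{Autonomous unpublished manuscript}

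\maketitle

\begin{abstract}
We give a short proof of L\'opez Neumann's theorem that, for an involutory Hopf algebra $H$ with two-sided integral and cointegral, the Reshetikhin--Turaev invariant of a knot defined by the twisted Drinfeld double of $H$ agrees with the twisted Kuperberg invariant of the knot complement. A crossing acts by conjugation in a semidirect product $H^*\rtimes G$, and both invariants turn out to be evaluations of the Wirtinger relators in this Hopf algebra. The proof covers Hopf superalgebras and the polynomial versions of the invariants.
\end{abstract}

\section{Introduction}

Hopf algebras enter low dimensional topology in two ways. The construction of Reshetikhin and Turaev \cite{RT} places an $R$-matrix at each crossing of a link diagram. That of Kuperberg \cite{Kup1} places integrals and cointegrals on the curves of a Heegaard diagram. The two are related by the Drinfeld double; for closed 3-manifolds, see \cite{CC, BC}.

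\medskip

Both constructions can be refined by a representation $\rho$ of the fundamental group. For tangles this is due to Turaev \cite{Turaev}, and Virelizier's twisted Drinfeld double \cite{Vir} provides the required algebraic input for representations into the automorphism group of a finite dimensional Hopf algebra $H$. L\'opez Neumann \cite{LN:TDD} obtained from it an invariant $P_H^{\rho}(K)$ of a knot $K\subset S^3$ and, for $\Z$-graded $H$, a polynomial $P_H^{\rho}(K,t)$. These were later used to bound the Seifert genus \cite{LNV}. On the other side, for involutory $H$, he twisted Kuperberg's construction by Fox calculus \cite{LN:twisted}. The result is an invariant $I_H^{\rho}(M,\gamma)$ of balanced sutured manifolds, which is a twisted Reidemeister torsion when $H$ is an exterior algebra.

\medskip

The main theorem of \cite{LN:TDD} states that, if $(M,\gamma)$ is the complement of $K$ with two meridional sutures, then
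\[
P_H^{\rho}(K)\doteq I_H^{\rho}(M,\gamma),\qquad P_H^{\rho}(K,t)\doteq I_H^{\rho\ot h}(M,\gamma),
\]
where $h$ is the abelianization and $\doteq$ allows for the indeterminacy of the right hand sides. This is how twisted torsion is realized there as a Reshetikhin--Turaev invariant. The proof multiplies out the universal invariant in the double, commuting all the elements of $H^*$ past those of $H$. The resulting tensor network contains traces, which are removed by Radford's trace formula. The network is then regrouped, using the cyclicity of the integral, and matched with the Fox derivatives of a positive and of a negative crossing.

\medskip

Our aim is to give a simpler proof (Theorem \ref{thm:main}). The model is the elementary fact that the state sum of the $R$-matrix $(x,y)\mapsto(xyx^{-1},x)$ of a finite group counts solutions of the Wirtinger relations. We show that the general theorem is the same fact in the Hopf algebra $A=H^{*\mathrm{cop}}\rtimes G$, where $G\subset \Aut(H)$ contains the image of $\rho$. The integral $\la$ replaces summation over the group, and the cointegral $\La$ replaces the delta function at the identity. A linear map from the double to $A$ turns each underpass into a conjugation, and inserting a delta function after each underpass gives
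\[
P_H^{\rho}(K)\doteq\prod_{i=1}^n\big\lb\,\omega_i\big(\rho(b_0),\,\la\rho(b_1),\dots,\la\rho(b_n)\big),\,\La\big\rb .
\]
Here the $b_j$ and $\omega_i$ are the Wirtinger generators and relators. Inverses are read as antipodes, and repeated letters as coproducts taken along the knot. The right hand side is the Kuperberg invariant, transposed from $H$ to $H^*$. The commutation relation of the double is used once, for a single pair of elements. No traces occur, no Fox derivative has to be computed, and one formula serves for both kinds of crossing. We prove an identity for each diagram, so only the definitions of the two invariants are taken from \cite{LN:TDD, LN:twisted}.

\medskip

The ingredients are known. The braiding given by the adjoint action of a Hopf algebra is due to Woronowicz \cite{Wor}; for the case of groups see \cite{FY}. Garoufalidis and Kashaev \cite{GK} build knot invariants from a version of it twisted by one automorphism, and the action in Lemma \ref{lem:F} is of the same kind. That a semidirect product accounts for the Fox derivatives in $I_H^{\rho}$, as in Lemma \ref{lem:Ku}, is an idea of \cite{LN:twisted}. Lemma \ref{lem:delta} is the classical dual basis identity for integrals \cite{LS, Radford}, which also underlies the trace formula used in \cite{LN:TDD}. The Heegaard diagram is the one used there. What we add is the observation that, once everything is moved to $A$, the two invariants are given by the same expression.

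\medskip

Section \ref{sec:algebra} contains the two algebraic lemmas. Section \ref{sec:RT} recalls the definition of $P_H^{\rho}$. In Section \ref{sec:Ku} we recall that of $I_H^{\rho}$ and prove the theorem.

\section{The twisted Drinfeld double and the adjoint action}\label{sec:algebra}

After fixing conventions, we relate the twisted double to a semidirect product in Subsection \ref{subs:A}, and we express the identity map through integrals in Subsection \ref{subs:delta}.

\subsection{Hopf algebras and signs}\label{subs:signs}
Throughout, $H$ is a finite dimensional Hopf algebra over a field $\kk$, in vector spaces or in super-vector spaces, with $S^2=\mathrm{id}$. We assume that it has a two-sided cointegral $\La\in H$ and a two-sided integral $\la\in H^*$, normalized as follows:
\[
a\La=\La a=\e(a)\La,\qquad p\la=\la p=p(1)\la,\qquad \la(\La)=1\qquad (a\in H,\ p\in H^*).
\]
Integrals and cointegrals are unique up to scalars \cite{Radford, Kup2}. Hence $\la$ and $\La$ are homogeneous of the same parity $|\La|$, and $g(\La)=r_H(g)\La$ defines a character $r_H$ of $\Aut(H)$. We put $\sigma=(-1)^{|\La|}$, and we fix a subgroup $G\subset\Aut(H)$ with a character $\sqrt{r_H}:G\to\kk^{\times}$ whose square is $r_H$.

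We use Sweedler's notation with the Koszul rule. That is, a formula denotes a composite of even linear maps, in which symbols are reordered by the symmetry $u\ot v\mapsto(-1)^{|u||v|}v\ot u$ and paired by the evaluation $H^*\ot H\to\kk$. The constants $\la$ and $\La$ enter such a composite as the even tensor $\la\ot\La$, in this order. Likewise, dual homogeneous bases $(e_k)$ of $H$ and $(e^k)$ of $H^*$ enter as the even tensor $\sum_k e_k\ot e^k$. With this reading, the computations below are valid in the super case as written.

\subsection{Twisted Drinfeld doubles}
We follow the conventions of \cite[Section 2.5]{LN:TDD}. For $g\in G$, the algebra $D_g$ is the space $H^*\ot H$, with $H^*$ and $H$ as subalgebras, $pa=p\ot a$, and
\begin{equation}\label{eq:double}
a\,q=q\big(Sg^{-1}(a_{(3)})\,?\,a_{(1)}\big)\,a_{(2)}\qquad(a\in H,\ q\in H^*).
\end{equation}
The question mark stands for the argument of a functional on $H$. Each $f\in G$ gives an algebra isomorphism
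\[
\varphi_f:D_g\to D_{fgf^{-1}},\qquad \varphi_f(pa)=(p\circ f^{-1})\,f(a).
\]
The $R$-matrix in $D_f\ot D_g$ and its inverse are
\[
R_{f,g}=\sum_k e_k\ot(e^k\circ f),\qquad R_{f,g}^{-1}=\sum_k e_k\ot(e^k\circ Sf).
\]
On every $D_g$ we have the functional $\e_D(pa)=p(1)\e(a)$. It satisfies $\e_D\circ\varphi_f=\e_D$, and $\e_D(pz)=p(1)\e_D(z)$ for $p\in H^*$ and $z\in D_g$.

\subsection{A semidirect product}\label{subs:A}
Give $H^*$ the Hopf structure of $H^{*\mathrm{cop}}$, so that $\e(p)=p(1)$ and
\begin{equation}\label{eq:dual}
(pq)(a)=p(a_{(1)})q(a_{(2)}),\qquad p(ac)=p_{(1)}(c)\,p_{(2)}(a),\qquad S(p)=p\circ S.
\end{equation}
Let $A=H^{*\mathrm{cop}}\rtimes G$ be the Hopf algebra obtained by adjoining the elements of $G$ as group-likes, subject to
\[
g\,p=(p\circ g^{-1})\,g.
\]
It is the direct sum of the subcoalgebras $A_g=H^*g$, and $S^2=\mathrm{id}$ on $A$. We write $\lb pg,a\rb=p(a)$. The adjoint action $\ad_X(Y)=X_{(1)}YS(X_{(2)})$ is a left action of $A$ on itself. We put $\ad^{+}_X=\ad_X$ and $\ad^{-}_X=\ad_{S(X)}$, so that
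\begin{equation}\label{eq:ad}
\ad^{+}_X(Y)=X_{(1)}\,Y\,S(X_{(2)}),\qquad \ad^{-}_X(Y)=S(X_{(2)})\,Y\,X_{(1)}.
\end{equation}

\begin{lemma}\label{lem:F}
For each $g\in G$, define $F:D_g\to A_g$ by $\lb F(z),a\rb=\e_D(az)$ for all $a\in H$. Then $F(1)=g$, $\e\circ F=\e_D$, and for $c\in H$, $q\in H^*$, $f\in G$,
\[
F(cz)=\lb F(z)_{(1)},c\rb F(z)_{(2)},\qquad F(qz)=\ad_qF(z),\qquad F(\varphi_f z)=\ad_fF(z).
\]
\end{lemma}

\begin{proof}
The first two assertions are immediate. Write $F(z)=yg$. By (\ref{eq:double}) and (\ref{eq:dual}),
\begin{align*}
\e_D(acz)&=y(ac)=y_{(1)}(c)\,y_{(2)}(a),\\
\e_D(aqz)&=q\big(Sg^{-1}(a_{(3)})\,a_{(1)}\big)\,y(a_{(2)})
=q_{(1)}(a_{(1)})\,y(a_{(2)})\,q_{(2)}(Sg^{-1}a_{(3)})\\
&=\lb q_{(1)}\,yg\,S(q_{(2)}),a\rb,\\
\e_D(a\,\varphi_fz)&=\e_D(f^{-1}(a)z)=y(f^{-1}a)=\lb f\,yg\,f^{-1},a\rb.\qedhere
\end{align*}
\end{proof}

\subsection{Integrals as delta functions}\label{subs:delta}
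The next lemma generalizes the identity $y=\sum_x\delta_1(yx^{-1})\,x$ in a finite group.

\begin{lemma}\label{lem:delta}
Let $g\in G$ and $X=\la g$. Then $Y=\sigma\,\lb Y S(X_{(1)}),\La\rb\,X_{(2)}$ for all $Y\in A_g$.
\end{lemma}

\begin{proof}
Write $Y=yg$. Since $YS(X_{(1)})\ot X_{(2)}=yS(\la_{(1)})\ot\la_{(2)}g$, we may assume $g=1$. As $\la$ is an integral,
\[
yS(\la_{(1)})\ot\la_{(2)}=y_{(1)}S(\la_{(1)}y_{(2)})\ot\la_{(2)}y_{(3)}=S(\la_{(1)})\ot\la_{(2)}y .
\]
As $S\La$ is a cointegral, the functional $\lb S(\la_{(1)}),\La\rb\la_{(2)}=\la(?\,S\La)$ is a multiple of the unit of $H^*$. Hence the map $y\mapsto\lb yS(\la_{(1)}),\La\rb\la_{(2)}$ is a scalar. To find this scalar, take $y=\la$. Then $yS(\la_{(1)})\ot\la_{(2)}=\la\ot\la$, and moving $\La$ past the second factor to pair it with the first gives $\sigma\la$.
\end{proof}

\section{Reshetikhin--Turaev invariants of $G$-knots}\label{sec:RT}

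We now recall the invariants $P_H^{\rho}(K)$ and $P_H^{\rho}(K,t)$ of \cite[Section 3]{LN:TDD}. From here on, $K\subset S^3$ is an oriented knot with complement $M$ and meridian $m$, and $\rho:\pi_1(M)\to G$ is a homomorphism.

\subsection{Long knot diagrams}\label{subs:diagrams}
Let $T$ be a diagram of a long knot with closure $K$. It runs from bottom to top, and both strands point upwards at each crossing. Number the crossings $1,\dots,n$ in the order in which $T$ passes under them. The underpasses cut $T$ into arcs $b_0,\dots,b_n$, the $i$-th underpass leading from $b_{i-1}$ to $b_i$. Let $s_i=\pm1$ be the sign of crossing $i$ and $b_{\pi(i)}$ its overarc. The Wirtinger presentation of $\pi_1(M)$ has generators $b_0,\dots,b_n$ and relators
\[
\omega_i=b_{\pi(i)}^{s_i}\,b_{i-1}\,b_{\pi(i)}^{-s_i}\,b_i^{-1},\qquad 1\le i\le n.
\]
Put $g_j=\rho(b_j)$. These elements are conjugate, so $\kappa=\sqrt{r_H}(g_j)$ does not depend on $j$, and $\kappa^2=r_H(\rho(m))$.

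Let $w(T)=\sum s_i$ be the writhe. Let $\rot(T)$ be the clockwise rotation number, that is, the number of caps traversed from left to right minus the number of such cups. Then
\begin{equation}\label{eq:parity}
w(T)\equiv n\equiv\rot(T)\pmod 2 .
\end{equation}
Indeed, the oriented smoothing of a crossing preserves the rotation number and changes the number of components by one. After all $n$ smoothings there remain an embedded long arc, of rotation number $0$, and embedded circles, of rotation number $\pm1$ each.

\subsection{Invariants from twisted Drinfeld doubles}\label{subs:P}
The universal invariant $Z^{\rho}(T)\in D_{g_n}$ is the product along $T$ of the legs of the $R$-matrices and of the pivots, which under our hypotheses are the scalars $\kappa^{\mp1}$. Explicitly, choose an index $k_i$ for each crossing. Start with $1\in D_{g_0}$, follow $T$, and modify the current element $z$ by these rules, in which $f=g_{\pi(i)}$:
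\begin{enumerate}
\item on passing over crossing $i$, replace $z$ by $e_{k_i}z$;
\item on passing under crossing $i$, replace $z$ by
\[
\varphi_f\big((e^{k_i}\circ f)\,z\big)\ \text{ if } s_i=1,\qquad (e^{k_i}\circ Sf)\,\varphi_f^{-1}(z)\ \text{ if } s_i=-1;
\]
\item at a cap (resp.\ cup) traversed from left to right, multiply $z$ by $\kappa^{-1}$ (resp.\ $\kappa$).
\end{enumerate}
On the arc $b_j$ the current element lies in $D_{g_j}$. The sum of the final elements over all indices is $Z^{\rho}(T)$, and by definition
\[
P_H^{\rho}(K)=\kappa^{w(T)}\,\e_D(Z^{\rho}(T)).
\]

\subsection{The polynomial version}\label{subs:poly}
Suppose that $H$ is $\Z$-graded, and let $d$ be the degree of $\La$. Let $h:\pi_1(M)\to\Z$ send $m$ to $1$. On $H'=H\ot\kk(t^{1/2})$ consider the automorphisms
\[
(\rho\ot h)(\delta):\ a\mapsto t^{h(\delta)\deg a}\rho(\delta)(a),\qquad \delta\in\pi_1(M).
\]
It is understood here that $\rho\ot h$ is a homomorphism, as is the case when $G$ preserves the grading. The value of $r_{H'}$ on $(\rho\ot h)(\delta)$ is $r_H(\rho(\delta))\,t^{d\,h(\delta)}$. The polynomial $P_H^{\rho}(K,t)$ is the invariant $P_{H'}^{\rho\ot h}(K)$, computed with $\kappa t^{d/2}$ in place of $\kappa$.

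\section{Twisted Kuperberg invariants via Wirtinger relators}\label{sec:Ku}

We first describe the Heegaard diagram of $T$. In Subsection \ref{subs:tensors} we recall its twisted Kuperberg invariant and rewrite it in $A$. The theorem is proved in Subsection \ref{subs:main}.

\subsection{The Heegaard diagram}\label{subs:HD}
Let $\gamma$ consist of two meridional sutures on $\partial M$. Close $T$ through $\infty$ in $S^2$. This gives a bridge presentation of $K$, with upper bridges $b_0,\dots,b_n$, whose lower bridges are the $n$ underpasses and a short arc through $\infty$.

The standard sutured Heegaard diagram of $(M,\gamma)$ associated with this presentation is as follows. Make a hole in $S^2$ at each end of each $b_j$. For $j\ge1$, join the two holes by a tube, and let $\beta_j$ be the closed curve formed by $b_j$ and a path through the tube, based in the tube. The two holes at the ends of $b_0$ are the boundary of the surface, and we keep the arc $\beta_0=b_0$ joining them. Each $\beta_j$ is oriented like $b_j$, and its dual loop is the Wirtinger generator $b_j$. For $1\le i\le n$, let $\alpha_i$ be a clockwise circle around the $i$-th underpass and the two holes at its ends.

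Label a point of $\alpha_i\cap\beta_j$ by the letter $b_j$ if $\beta_j$ enters the circle there, and by $b_j^{-1}$ if it leaves. Base $\alpha_i$ just before the point where the understrand leaves. The four letters on $\alpha_i$, written from right to left, then spell $\omega_i$. So the intersection points are the letters of the relators, and $\beta_j$ meets them in the following order:
\begin{itemize}
\item[$(*)$] first the last letter of $\omega_j$ (if $j>0$); next, for each crossing $i$ that $b_j$ passes over, the conjugating letter $b_j$ of $\omega_i$ followed by the conjugating letter $b_j^{-1}$; finally the second letter of $\omega_{j+1}$ (if $j<n$).
\end{itemize}

\subsection{Fox calculus and the semidirect product}\label{subs:tensors}
For a letter $x$ of $\omega_i$, put $\nu_x=0$ if it is a generator and $\nu_x=1$ if it is an inverse. Let $u_x$ be the product of the letters to the left of $x$, with $x$ itself included when $\nu_x=1$. Thus $(-1)^{\nu_x}u_x$ is the term that $x$ contributes to the Fox derivatives of $\omega_i$.

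In the conventions of \cite[Section 4.3]{LN:TDD}, the twisted Kuperberg scalar $\Ku(T)$ of our Heegaard diagram is defined as follows. For each $i$, place the factors of a copy of $\La_{(1)}\ot\dots\ot\La_{(4)}$ on the letters of $\omega_i$, from left to right. At each letter $x$ apply $S^{\nu_x}\rho(u_x)^{-1}$. If the resulting elements along $\beta_j$ are $c_1,\dots,c_l$, in this order, evaluate $\la^j(c_l\cdots c_1)$, where $\la^0=\e$ and $\la^j=\la$ for $j\geq1$. The product over $j$ is $\Ku(T)$. In the super case we order the inputs as $(\la\ot\La)^{\ot n}$; another order changes the result at most by the factor $\sigma$.

Write $\doteq$ for equality up to a factor $(\pm1)^{|\La|}r_H(\rho(\delta))$ with $\delta\in\pi_1(M)$. The invariant $I_H^{\rho}(M,\gamma)$ is by definition the class of this scalar modulo $\doteq$, which is independent of the Heegaard diagram and of its orientations and basepoints \cite{LN:twisted}. In the graded case, $I_H^{\rho\ot h}(M,\gamma)$ is the same invariant for $H'$ and $\rho\ot h$.

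\medskip

Now put $X_j=\la^jg_j\in A_{g_j}$; in particular $X_0=g_0$. If $b_j$ passes over the crossings $i_1,\dots,i_l$, in this order, we write the iterated coproduct of $X_j$ as
\begin{equation}\label{eq:legs}
N_j\ot C_{i_1}\ot\dots\ot C_{i_l}\ot L_j,
\end{equation}
with summation understood and with the factors $N_0$ and $L_n$ left out.

\begin{lemma}\label{lem:Ku}
We have
\[
\Ku(T)=\prod_{i=1}^n\big\lb\ad^{s_i}_{C_i}(L_{i-1})\,S(N_i),\,\La\big\rb .
\]
\end{lemma}

\begin{proof}
By (\ref{eq:ad}) and $(*)$, the element paired with $\La$ in the $i$-th factor is obtained from the word $\omega_i$ by distributing the coproduct of each $X_j$ over the letters along $\beta_j$ and applying $S$ at the inverse letters. So a letter $x$ on $\beta_j$ carries $p_xg_j$ or $g_j^{-1}S(p_x)$, where $p_x$ is a coproduct factor of $\la^j$. Move all the group elements to the right. Those which pass $p_x$ have product $\rho(u_x)$, and all of them together have product $\rho(\omega_i)=1$. What remains is the product in $H^*$, over the letters of $\omega_i$, of the functionals $p_x\circ S^{\nu_x}\rho(u_x)^{-1}$. By (\ref{eq:dual}), pairing this product with $\La$ distributes the coproduct of $\La$ over the letters, and pairing the successive factors of $\la^j$ with $c_1,\dots,c_l$ gives $\la^j(c_l\cdots c_1)$. This is the definition of $\Ku(T)$.
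\end{proof}

\subsection{Main theorem}\label{subs:main}
Recall that $H$ and $G$ are as in Subsection \ref{subs:signs}.

\begin{theorem}[{L\'opez Neumann \cite{LN:TDD}}]\label{thm:main}
For every knot $K\subset S^3$ and every homomorphism $\rho:\pi_1(M)\to G$,
\[
P_H^{\rho}(K)\doteq I_H^{\rho}(M,\gamma).
\]
More precisely, for every diagram $T$ as above,
\begin{equation}\label{eq:exact}
P_H^{\rho}(K)=\sigma^n\,r_H(\rho(m))^{(w(T)-\rot(T))/2}\,\Ku(T).
\end{equation}
If $H$ is $\Z$-graded, then $P_H^{\rho}(K,t)$ equals $I_H^{\rho\ot h}(M,\gamma)$ up to a factor $(\pm1)^{|\La|}r_H(\rho(\delta))\,t^{kd}$ with $\delta\in\pi_1(M)$ and $k\in\Z$.
\end{theorem}

\begin{proof}
We follow $F(z)$ instead of $z$ through the rules of Subsection \ref{subs:P}. In $A$ we have
\[
f\,(e^k\circ f)=e^kf,\qquad (e^k\circ Sf)\,f^{-1}=S(e^kf).
\]
So, by Lemma \ref{lem:F}, the scalar $\kappa^{\rot(T)}\e_D(Z^{\rho}(T))$ is obtained by starting from $X_0=g_0$, applying
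\[
Y\mapsto\lb Y_{(1)},e_{k_i}\rb\,Y_{(2)}\ \text{ at overpass } i,\qquad
Y\mapsto\ad^{s_i}_{e^{k_i}g_{\pi(i)}}(Y)\ \text{ at underpass } i,
\]
taking the counit at the end, and summing over the indices.

Just after underpass $i$ the current element $Y$ lies in $A_{g_i}$. By Lemma \ref{lem:delta} we may replace it by $\sigma\lb YS((X_i)_{(1)}),\La\rb\,(X_i)_{(2)}$. Do this for every $i$. Each arc $b_j$ now starts afresh from $X_j$, and for $j\ge1$ the first coproduct factor of $X_j$ stays at underpass $j$. Each overpass of $b_j$ splits off the next factor. The last factor enters underpass $j+1$, or the counit if $j=n$. These are the factors (\ref{eq:legs}), so
\[
\kappa^{\rot(T)}\e_D(Z^{\rho}(T))=\sigma^n\prod_{i=1}^n\sum_{k_i}\lb C_i,e_{k_i}\rb\,\big\lb\ad^{s_i}_{e^{k_i}g_{\pi(i)}}(L_{i-1})\,S(N_i),\,\La\big\rb .
\]
Since $C_i\in A_{g_{\pi(i)}}$, we have $\sum_k\lb C_i,e_k\rb\,e^kg_{\pi(i)}=C_i$. The right hand side is therefore $\sigma^n\Ku(T)$, by Lemma \ref{lem:Ku}. Multiplying by $\kappa^{w(T)-\rot(T)}$ gives (\ref{eq:exact}).

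The exponent in (\ref{eq:exact}) is an integer by (\ref{eq:parity}), which proves the first assertion. The last assertion is the first one applied to $H'$ and $\rho\ot h$ over the field $\kk(t^{1/2})$.
\end{proof}

\begin{example}
Let $T$ be the right trefoil, drawn as a two-strand braid with three positive crossings whose right strand is closed. Then $n=w(T)=3$, $\rot(T)=1$, and
\[
\omega_1=b_2b_0b_2^{-1}b_1^{-1},\qquad \omega_2=b_0b_1b_0^{-1}b_2^{-1},\qquad \omega_3=b_1b_2b_1^{-1}b_3^{-1}.
\]
With $X=\la g_1$, $Y=\la g_2$ and $W=\la g_3$, Lemma \ref{lem:Ku} reads
\[
\Ku(T)=\lb Y_{(2)}g_0S(Y_{(3)})S(X_{(1)}),\La\rb\,\lb g_0X_{(4)}g_0^{-1}S(Y_{(1)}),\La\rb\,\lb X_{(2)}Y_{(4)}S(X_{(3)})S(W),\La\rb .
\]
Let $H$ be the exterior algebra on one generator of degree one, take $\rho$ trivial, and twist by $h$. Then $\la$ is odd and primitive, and $g_j\la g_j^{-1}=t^{-1}\la$. A term is nonzero only if each relator receives exactly one $\la$, so
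\[
\Ku(T)=\det\begin{pmatrix}-1&1-t^{-1}&0\\ t^{-1}&-1&0\\ 1-t^{-1}&t^{-1}&-1\end{pmatrix}=-(1-t^{-1}+t^{-2}).
\]
Formula (\ref{eq:exact}) gives $P_H^{\rho}(K,t)=t-1+t^{-1}$, the Alexander polynomial of the trefoil.
\end{example}

\end{document}
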